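# Shuffle groups with an arbitrary transitive pile group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group $\mathrm{Sh}(P,n)$ is generated by the perfect shuffles of $kn$ cards in which the $k$ piles are permuted by elements of $P\le S_k$. It was determined by Xia, Zhang, Zhang and Zhu for $P=S_k$, and by Marsh for groups $P$ containing the standard $k$-cycle. We determine it for every transitive $P$, provided that $k$ and $n$ are not powers of a common integer and $n$ exceeds a fixed power of $k$. The only obstruction to containing $A_{kn}$ is central symmetry. The proof does not use the classification of finite simple groups. We also complete the determination of $\mathrm{Sh}(A_k,n)$ for all $n$.

## 1. Introduction

Write $[m]=\{0,\dots,m-1\}$. Let $k,n\ge2$, $N=kn$ and $\Omega=[N]$. Permutations act on the right. For $i\in[n]$, $j\in[k]$ and $\tau\in S_k$, put
$$(jn+i)^\sigma=ik+j,\qquad (jn+i)^{\rho_\tau}=j^\tau n+i.$$
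The *generalised shuffle group* of $P\le S_k$ is $\mathrm{Sh}(P,n)=\langle\sigma,\rho_\tau:\tau\in P\rangle$. It depends on the subgroup $P$ itself, not only on its conjugacy class.

### Previous results

- Diaconis, Graham and Kantor [DGK] settled the case $k=2$.
- Amarra, Morgan and Praeger [AMP] introduced $\mathrm{Sh}(P,n)$ and showed that $\mathrm{Sh}(P,k^f)=P\wr C_{f+1}$. They treated the standard elementary abelian group on $k=2^e$ piles, and obtained results for 2-transitive $P$ when $k>n$.
- Xia, Zhang, Zhang and Zhu [XZZZ] proved that $\mathrm{Sh}(S_k,n)\ge A_N$ for $k\ge3$, unless $n$ is a power of $k$, or $k=4$ and $n$ is a power of 2.
- Marsh [Ma] proved the same for every $P$ containing the particular cycle $(0\,1\,\cdots\,k-1)$. This is the strongest previous result. It gives the odd $k$ case of the conjecture on $\mathrm{Sh}(A_k,n)$ in [XZZZ, Conjecture 5.2], and leaves the even case open.

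### New results

Let $\mathrm{Rev}\in S_k$ be the map $j\mapsto k-1-j$, and let $R$ be the map $x\mapsto N-1-x$ of $\Omega$. For even $N$, let $W\cong C_2\wr S_{N/2}$ be the centraliser of $R$ in $S_N$. Its derived subgroup $W'=C_2^{N/2-1}\rtimes A_{N/2}$ has index 4.

**Theorem A.** *Let $P\le S_k$ be transitive. Suppose that $k$ and $n$ are not powers of a common integer, and write $n=k^st$ with $k\nmid t$. Suppose that $t\ge k^{160}$ or $n\ge k^{14000}$.*

1. *If $P$ does not centralise $\mathrm{Rev}$, then $\mathrm{Sh}(P,n)\ge A_N$.*
2. *If $P$ centralises $\mathrm{Rev}$, then $k$ is even and $W'\le \mathrm{Sh}(P,n)\le W$.*

The signs of the generators now determine the group exactly. In case 1 these are $\operatorname{sgn}\sigma=(-1)^{\binom k2\binom n2}$ and $\operatorname{sgn}\rho_\tau=(\operatorname{sgn}\tau)^n$; see [MM]. In case 2 one also uses their signs on the $N/2$ pairs $\{x,x^R\}$.

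Theorem A has the following immediate consequences, for $k\ge3$ and $n$ as in the theorem.

- If $P$ is primitive, or if $k$ is odd and $P$ is transitive, then $\mathrm{Sh}(P,n)\ge A_N$.
- For any $k$-cycle $\theta$, the group $\langle\sigma,\rho_\theta\sigma\rangle$ contains $A_N$, except when $k$ is even and $\theta^{k/2}=\mathrm{Rev}$. For large $n$ this answers [XZZZ, Question 5.4] for all $(k-1)!$ such cycles. Marsh's theorem covers the $\varphi(k)$ generators of the standard cyclic group.
- If $k$ is not a perfect power, then, together with the formula for $\mathrm{Sh}(P,k^f)$, the theorem determines $\mathrm{Sh}(P,n)$ for all transitive $P$ and all but finitely many $n$.

Our second result has no size condition. It completes the proof of [XZZZ, Conjecture 5.2].

**Theorem B.** *Let $k\ge4$ be even, and suppose that $n$ is not a power of $k$. If $k=4$ and $N=2^m$, then $\mathrm{Sh}(A_k,n)=\mathrm{AGL}(m,2)$. Otherwise $\mathrm{Sh}(A_k,n)$ is $S_N$ or $A_N$, according as $\binom k2\binom n2$ is odd or even.*

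Neither hypothesis on $n$ in Theorem A can simply be dropped. Affine and product structures occur when $k$ and $n$ are powers of a common integer [AMP], and $M_{12}$ occurs when $N=24$ [DGK]. The exponents are not optimised. We make no claim about intransitive $P$.

### Method

Away from the multiples of a large integer $v$, certain shuffles act like periodic permutations of $\mathbb Z$. Words in these shuffles therefore have only polynomially many behaviours there. Near the multiples of $v$ we exhibit exponentially many behaviours. The pigeonhole principle then gives an element whose support is small and in a known location. We use it to find the orbits of a point stabiliser.

Digit manipulations like those in Lemma 1 appear in [AMP, XZZZ]. The propagation along a digraph at the end of Section 5 is similar in spirit to an argument in [Ma].

## 2. Preliminaries

Until Section 7, assume the hypotheses of Theorem A and put $G=\mathrm{Sh}(P,n)$. The elements $\rho_\tau\sigma$ send a card $x$ to all the cards $kx+a \bmod N$ with $a\in[k]$. Hence $G$ is transitive.

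Let $\|x\|$ denote the distance from $x$ to $\mathbb Z$, and $\|x\|_v$ the distance from $x$ to $v\mathbb Z$. A *$u$-interval* is a set of integers $[au,(a+1)u)$ with $a\in\mathbb Z$.

The shuffle $\sigma$ fixes $0$ and $N-1$, and multiplies by $k$ modulo $N-1$. Let $\Lambda$ be the set of positive integers of the form $k^an^b$ with $a,b\in\mathbb Z$. Since $kn\equiv1\pmod{N-1}$, for each $u\in\Lambda$ some power $\sigma_u$ of $\sigma$ multiplies by $u$ modulo $N-1$. If also $u\mid N$, then
$$(aN/u+b)^{\sigma_u}=bu+a\qquad(a\in[u],\ b\in[N/u]).\tag{1}$$

For $\tau\in S_q$ and $x\in\mathbb Z$, put $\delta_\tau(x)=r^\tau-r$, where $r\in[q]$ is the residue of $x$. When $uq\mid N$, define a permutation of $\Omega$ by
$$\gamma_u(\tau):x\mapsto x+u\,\delta_\tau(\lfloor x/u\rfloor).$$
Thus $\gamma_1(\tau)$ acts as $\tau$ on every $q$-interval, and $\rho_\tau=\gamma_n(\tau)$ for $\tau\in S_k$.

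**Lemma 1.** *Let $u\in\Lambda$.*

1. *If $u\mid n$, then $\gamma_u(P)\le G$.*
2. *If $k\mid u$ and $u\mid N$, then $\gamma_1(Q)\le G$ for some transitive $Q\le S_u$.*
3. *If $u\mid n$, then the residue classes modulo $u$ in $\Omega$ are the orbits of a subgroup of $G$.*

*Proof.* By (1), $\sigma_u^{-1}\gamma_1(\tau)\sigma_u=\gamma_u(\tau)$ for $u\mid n$ and $\tau\in P$. Taking $u=n$ gives $\gamma_1(P)\le G$, and part 1 follows.

For part 2, write $u=k^{a+1}u'$ with $k\nmid u'$. The groups $\gamma_1(P)$ and $\gamma_{k^iu'}(P)$, for $0\le i\le a$, preserve all $u$-intervals and act in the same way on each. The groups $\gamma_{k^iu'}(P)$ together are transitive on each residue class modulo $u'$ in $[u]$. For $0\le x<u'-1$, the group $\gamma_1(P)$ joins $x$ to $x+1$ or joins $x+u'$ to $x+u'+1$, because $k\nmid u'$. This proves transitivity.

For part 3, apply part 2 to $N/u$ and conjugate by $\sigma_u$. ∎

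**Lemma 2.** *Let $Q\le S_q$ be transitive, let $e<q$ be a positive divisor of $q$, and let $d\ge1$. If $\delta_\tau(e)\equiv\delta_\tau(0)\pmod d$ for all $\tau\in Q$, then $d\mid q$.*

*Proof.* Let $\zeta$ be a primitive $d$th root of unity. Then $\zeta^{e^\tau}=\zeta^e\zeta^{0^\tau}$ for all $\tau$. Averaging over $Q$ gives $(1-\zeta^e)\sum_{j\in[q]}\zeta^j=0$. Whichever factor vanishes, $\zeta^q=1$. ∎

The next lemma is a form of Bochert's classical commutator argument; see [DM, §5.4].

**Lemma 3.** *Suppose that a 2-transitive group of degree $\nu$ contains an element moving exactly $\mu>0$ points. If $\mu<\nu/7$, or if $\mu=4$ and $\nu\ge11$, then the group contains $A_\nu$.*

*Proof.* Call the element $g$, and fix $x\in\operatorname{supp}g$. Choose a conjugate $g'$ uniformly among those moving $x$. Each point other than $x$ is moved by $g'$ with probability $(\mu-1)/(\nu-1)$. After conditioning on $g'$ fixing $x^g$, this probability is at most $(\mu-1)/(\nu-\mu)$. So some conjugate $g'$ moves $x$, fixes $x^g$, and satisfies
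$$|\operatorname{supp}g\cap\operatorname{supp}g'|\le1+\frac{(\mu-1)(\mu-2)}{\nu-\mu}.$$
The commutator $[g,g']$ is nontrivial, since $g$ does not preserve $\operatorname{supp}g'$. Its support is at most three times as large as this intersection. If $\mu\ge4$, then under either hypothesis it moves fewer than $\mu$ points. Repeating, we obtain a transposition or a 3-cycle, and Jordan's theorem applies. ∎

## 3. Two scales

**Proposition 4.** *There are $v,w,q\in\Lambda$ such that*
$$v\mid n,\qquad q\mid N,\qquad w\ge2k,\qquad w\nmid kv,\qquad v\ge w^{80},$$
*and either $q=w$ or $(q,w)=(k,k^2)$. There are also a transitive group $Q\le S_q$ and an inverse-closed set $S\subseteq G$ containing $\gamma_1(Q)$, with the following properties. Here $J_a=[akv,(a+1)kv)$ ranges over the $kv$-intervals in $\Omega$.*

- **(S1)** *$\|x^h-x\|_v\le w$ for all $h\in S$ and $x\in\Omega$.*
- **(S2)** *For $h\in S$ and each $a$, there is a permutation $h_a$ of $\mathbb Z$ that agrees with $h$ on $[akv+w,(a+1)kv-w)$. It commutes with $x\mapsto x+w$, moves every integer by less than $w$, and depends only on $h$ and $a\bmod k$.*
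- **(S3)** *For each $a$ and $r$, some product of at most three elements of $S$ sends $x$ to $x+1$ for all $x\equiv r\pmod w$ with $x,x+1\in J_a$.*
- **(S4)** *Let $\Gamma=\langle h_0:h\in S\rangle$. For each prime $p\mid w$, there are $y\in\mathbb Z$ and elements $b,b'\in\Gamma$ of finite order with $y^b=y+w/p$ and $y^{bb'}=y+w$.*

*Proof.* **Case I: $k\nmid n$.** Take $v=n$, $w=k^2$, $q=k$ and $Q=P$. Let $S$ consist of the elements $\gamma_1(\tau)$ and $\beta_\tau=\sigma^{-1}\gamma_1(\tau)\sigma$, for $\tau\in P$. There is just one interval $J_0=\Omega$.

Let $x=ik+j$ with $j\in[k]$, and put $\delta=\delta_\tau(i+jn)$. If $i+\delta\in[n]$, then $x^{\beta_\tau}=x+k\delta$. Otherwise $x^{\beta_\tau}=x+k\delta\pm(N-1)$. This gives (S1) and (S2), with
$$(\beta_\tau)_0:ik+j\mapsto\bigl(i+\delta_\tau(i+jn)\bigr)k+j\qquad(i\in\mathbb Z,\ j\in[k]).$$
This permutation has finite order.

In (S3), an element of $\gamma_1(P)$ suffices unless $x=ik+k-1$. In that case choose $j\in\{0,1\}$ with $i+jn\not\equiv-1\pmod k$, and use
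$$ik+k-1\mapsto ik+j\mapsto(i+1)k+j\mapsto(i+1)k.$$
The choices depend only on $x\bmod k^2$.

For (S4), let $r\equiv-n\pmod k$ with $0<r<k$. Put $i=\max(0,r-k/p)$ and $y=ik$, so that $i<r\le i+k/p<k$. Some $b=(\beta_\tau)_0$ sends $y$ to $y+w/p$. The integers $i+k/p+n$ and $i+k+n$ lie in one $k$-interval, so some $(\beta_{\tau'})_0$ sends $y+w/p+1$ to $y+w+1$. Its conjugate by $\gamma_1(\theta)_0$, where $1^\theta=0$, serves as $b'$.

**Case II: $k\mid n$.** We first choose $v,w\in\Lambda$ with the required numerical properties and with $kv\mid n$ and $k\mid w\mid N$.

If $t\ge k^{160}$, take $(v,w)=(t,k^2)$. Otherwise $1<t<k^{160}$ and $s>13840$. If then $t\nmid k^{s-1}$, take $(v,w)=(k^{s-1},kt)$; here $w^{80}<k^{12880}\le v$.

It remains to treat $t\mid k^{s-1}$. Put $t_0=t$, and obtain $t_{i+1}$ from $t_i^2$ by dividing out the largest possible power of $k$. Let $b_i$ be least with $t_i\mid k^{b_i}$. Then $b_0\le s-1$ and $b_{i+1}\le2b_i$. The $t_i$ are distinct, because $k$ and $t$ are multiplicatively independent. So the $b_i$ are unbounded, and $(s-1)/2<b_i\le s-1$ for some $i$. Both $t_i$ and $k^{b_i}/t_i$ lie in $\Lambda$, divide $k^{s-1}$, and are not divisible by $k$. Let $v$ be the larger of them and put $w=k^2$. Then $v\ge k^{(s-1)/4}\ge w^{80}$.

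Now put $q=w$, take $Q$ from Lemma 1(2), and let
$$S=\{\gamma_{kv}(\theta)\gamma_1(\tau)\gamma_{kv}(\theta)^{-1}:\theta\in P,\ \tau\in Q\}.$$
Since $\gamma_{kv}(\theta)$ translates $J_a$ by $kv\,\delta_\theta(a)$, properties (S1) and (S2) hold, with
$$h_a:x\mapsto x+\delta_\tau\bigl(x+kv\,\delta_\theta(a)\bigr).$$
These permutations have finite order.

For (S3), we need only choose $\theta$ with $r+kv\,\delta_\theta(a)\not\equiv-1\pmod w$ and use the transitivity of $Q$. If $\theta=1$ fails, any $\theta$ with $\delta_\theta(a)=\pm1$ works.

For (S4), let $r\equiv-kv\pmod w$ with $0<r<w$, and put $y=\max(0,r-w/p)$. Then $y$ and $y+w/p$ lie in one $w$-interval, as do $y+w/p+kv$ and $y+w+kv$. We obtain $b$ using $\theta=1$, and $b'$ using a $\theta$ with $0^\theta=1$. ∎

Fix these data, and note that $w\ge4$. The permutations in (S2) are uniquely determined, so $(h^{-1})_a=h_a^{-1}$.

Call the elements of $S\cup\gamma_v(P)$ *letters*. A *word* is a product of letters. By (S1), a word $h$ of length at most $L$ satisfies
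$$\|x^h-x\|_v\le Lw\qquad(x\in\Omega).\tag{2}$$
By (S3), for all integers $r,e$ there is a word $T_{r,e}$ of length at most $3|e|$ such that
$$x^{T_{r,e}}=x+e\quad\text{whenever }x\equiv r\ (\mathrm{mod}\ w)\text{ and }x,x+e\in J_0.\tag{3}$$

## 4. An element with small support

**Lemma 5.** *Let $D$ be an integer not divisible by $w$. There are $y\in\mathbb Z$ and a product of fewer than $2w^2$ generators $h_0$ of $\Gamma$ that displaces $y$ and $y+D$ by different multiples of $w$.*

*Proof.* Let $K$ be the kernel of the action of $\Gamma$ on $\mathbb Z/w\mathbb Z$. Write $x\approx x'$ if every element of $K$ displaces $x$ and $x'$ equally. This is a $\Gamma$-invariant equivalence relation, because $g^{-1}hg$ displaces $x^g$ by $x^h-x$ for $h\in K$ and $g\in\Gamma$. Also $x\approx x+w$.

Suppose that $x\approx x+D$ for all $x$. Then $x\approx x+\gcd(D,w)$ for all $x$, so there is a prime $p\mid w$ with $x\approx x+w/p$ for all $x$. Take $y,b,b'$ from (S4). Both $b$ and $b'$ stabilise the $\approx$-class $Y$ of $y$. The map
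$$\ell(h)=\sum_{x\in Y\cap[w]}(x^h-x)$$
is a homomorphism from the stabiliser of $Y$ to $\mathbb Z$, since that stabiliser permutes the residue classes in $Y$. As $b$ and $b'$ have finite order, $\ell(bb')=0$.

Choose $e\ge1$ with $(bb')^e\in K$. This element displaces $y$, and hence all of $Y$, by $ew$. So $\ell((bb')^e)\ne0$, a contradiction.

Thus $y\not\approx y+D$ for some $y$. The subgroup of $\Gamma$ fixing the residues of both points has index at most $w^2$. By Schreier's lemma, it is generated by products of fewer than $2w^2$ generators. The difference of the two displacements is a homomorphism from this subgroup to $w\mathbb Z$. It is nonzero on $K$, so it is nonzero on one of those products. ∎

**Lemma 6.** *There are a residue $r$, a multiple $c$ of $w$ with $0<|c|<w^4$, and a word $f$ of length at most $7w^3$ with the following property. If $x\in[0,2v)$, $x\equiv r\pmod w$ and $\|x\|_v\ge w^4$, then*
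$$x^f=\begin{cases}x&\text{if }x<v,\\ x+c&\text{if }x>v.\end{cases}$$

*Proof.* There is $\theta\in P$ for which $D=(\delta_\theta(1)-\delta_\theta(0))v$ is not divisible by $w$. Otherwise Lemma 2, with $e=1$ and $d=w/\gcd(w,v)$, would give $w\mid kv$.

Apply Lemma 5 to $D$, and let $z$ be the corresponding word in $S$. Let $\alpha$ and $\alpha'$ be the displacements of $y$ and $y+D$. Both have absolute value less than $2w^3$. Put $r=y-\delta_\theta(0)v$ and $c=\alpha'-\alpha$.

For $x$ as in the statement, $x^{\gamma_v(\theta)}$ lies in $J_0$. It is congruent modulo $w$ to $y$ if $x<v$, and to $y+D$ if $x>v$. Since $w^4-2w^3>w$, property (S2) applies at every step of $z$, and the card stays in its $v$-interval. Thus $\gamma_v(\theta)z\gamma_v(\theta)^{-1}$ adds $\alpha$ or $\alpha'$ to $x$, respectively. Take
$$f=\gamma_v(\theta)\,z\,\gamma_v(\theta)^{-1}\,T_{r,-\alpha}.$$
Its length is at most $2w^2+2+6w^3\le7w^3$. ∎

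**Proposition 7.** *There is $g\in G$ such that $0<0^g<w^4$ and every card $x$ moved by $g$ satisfies $\|x\|_v\le w^{24}$.*

*Proof.* **Many words.** Take $r,c,f$ from Lemma 6, and choose $x_*\in[v,v+w)$ with $x_*\equiv r\pmod w$. For $i,j\in[w^5]$, put
$$x_j=x_*+(2j+1)w^{10},\qquad f_i=T_{r,-2iw^{10}}\,f\,T_{r,2iw^{10}}.$$
Each $f_i$ has length at most $12w^{15}+7w^3\le w^{17}$.

Suppose that $x\equiv r\pmod w$ and $|x-x_j|\le w^9$. Then $x-2iw^{10}-v$ has absolute value between $w^4$ and $3w^{15}$, and is positive exactly when $i\le j$. So $f_i$ adds $c$ to $x$ if $i\le j$, and fixes $x$ otherwise.

For $I\subseteq[w^5]$, let $f_I$ be the product of the $f_i$ with $i\in I$, in increasing order. It has length at most $L=w^{22}$. Since $w^5|c|\le w^9$,
$$x_j^{f_I}=x_j+c\,|\{i\in I:i\le j\}|.\tag{4}$$

**Few behaviours away from $v\mathbb Z$.** Let $B=\{x\in\Omega:\|x\|_v>(L+1)w\}$. Define the *type* of a card $x$ to be
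$$(\lfloor x/v\rfloor\bmod k^2,\ x\bmod w).$$
There are at most $k^2w\le w^3/4$ types.

On a card with $\|x\|_v>w$, each letter has a displacement that depends only on the type of $x$. The new type also depends only on the old one. A letter in $S$ moves such a card by less than $w$ within its $v$-interval. A letter in $\gamma_v(P)$ moves it by a multiple of $v$ within its $kv$-interval.

By (2), these statements apply at every step when a word of length at most $L$ acts on a card of $B$. The total displacement therefore depends only on the type, and has the form $av+b$ with $|a|<k$ and $|b|\le Lw$. So the number of restrictions to $B$ of such words is at most
$$\bigl((2k-1)(2Lw+1)\bigr)^{w^3/4}\le w^{25w^3/4}\le2^{25w^4/8}<2^{w^5}.$$

**Conclusion.** There are thus $I\ne I'$ such that $g_0=f_If_{I'}^{-1}$ fixes $B$ pointwise. Let $j$ be the least element of the symmetric difference of $I$ and $I'$. By (4), $f_{I'}$ sends $x_j$ and $x_j^{g_0}$ to two cards in $[v,v+3w^{15}]$ that differ by $|c|$. These cards are congruent modulo $w$.

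One letter of $\gamma_v(P)$ subtracts $v$ from both, and (3) then brings them to $\{0,|c|\}$. Hence a word $h$ of length at most $2L$ sends $\{x_j,x_j^{g_0}\}$ to $\{0,|c|\}$. For one choice of sign, $g=h^{-1}g_0^{\pm1}h$ sends $0$ to $|c|$. By (2), every card moved by $g$ satisfies $\|x\|_v\le(3L+1)w\le w^{24}$. ∎

## 5. The stabiliser of the top card

Put $U=N/v$ and $\psi(x)=Ux/(N-1)$. For $x\in\Omega$ and $u\in\Lambda$,
$$0\le\psi(x)-x/v\le1/v,\qquad \psi(x^{\sigma_u})\equiv u\psi(x)\pmod1.\tag{5}$$
For $i\ge25$, define
$$Z_i=\{x\in\Omega:\|w^i\psi(x)\|\le w^{2i}/v\}.$$
Write $x\sim_i x'$ if some element of $G$ with support in $Z_i$ sends $x$ to $x'$. This is an equivalence relation. Proposition 7 and (5) give $0\sim_{25}d$ for some $0<d<w^4$.

**Lemma 8.** *We have $0\sim_{37}x$ for all $0\le x\le w^5$.*

*Proof.* Let $h$ be $\sigma_w^{\pm1}$, $\sigma_q^{\pm1}$, or a word of length at most $w^{23}$, possibly empty. Then $Z_i^h\subseteq Z_{i+1}$. For the powers of $\sigma$, this follows from (5) and $q\mid w$. For a word, it follows because (2) and (5) give $\|\psi(x^h)-\psi(x)\|\le w^{25}/v$. Conjugating by $h$, we obtain
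$$x\sim_i x'\ \Longrightarrow\ x^h\sim_{i+1}x'^h.\tag{6}$$
Applying (6) to $\sigma_w$, $T_{0,we}$ and $\sigma_w^{-1}$ in turn gives
$$x\sim_i x'\ \Longrightarrow\ x+e\sim_{i+3}x'+e,\tag{7}$$
provided that all four cards lie in $[0,w^6]$.

Start from $0\sim_{25}d$. Using (6), divide $d$ by $w$ at most three times and then by $q$ at most once. We obtain $0\sim_{29}d$ for a new $d$ with $0<d<w^4$ and $q\nmid d$. By (7) and (6),
$$x+\delta_\tau(x)\sim_{33}x+d+\delta_\tau(x+d)\qquad(x\in[q],\ \tau\in Q).$$
By (7) again, each number $|d+\delta_\tau(x+d)-\delta_\tau(x)|$ is a period of the sequence of $\sim_{36}$-classes of $0,1,\dots,w^6$. These numbers are positive and at most $w^5$, and they include $d$.

A sequence with periods $a,b$ and length at least $a+b$ has period $\gcd(a,b)$ [FW]. So the greatest common divisor $d_0$ of all these numbers is a period.

We have $\delta_\tau(x+d)\equiv\delta_\tau(x)\pmod{d_0}$ for every integer $x$ and every $\tau\in Q$. Since $\delta_\tau$ has period $q$, Lemma 2 applies with $e=\gcd(d,q)$ and gives $d_0\mid q$. Thus $0\sim_{36}qx$ for $0\le x\le w^5$. Now apply (6) to $\sigma_q^{-1}$. ∎

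**Proposition 9.** *All cards other than $0$ and $N-1$ lie in one orbit of the stabiliser $G_0$.*

*Proof.* Suppose that $y$ and $y+1$ are cards outside $Z_{37}$. Multiples of $v$ belong to $Z_{37}$, so $y$ and $y+1$ lie in the same $J_a$. By (S3), a product of at most three elements of $S$ sends $y$ to $y+1$. By (S2), it sends $4w$ to some $x\in[w,7w]$. Lemma 8 now shows that the ordered pairs
$$(0,y),\quad(4w,y),\quad(x,y+1),\quad(0,y+1)$$
lie in one $G$-orbit. So $y$ and $y+1$ lie in one $G_0$-orbit.

Put $M=w^{37}U$, $\xi(y)=My/(N-1)$ and $\eta=w^{74}/v$. Then $\eta<1/(4k)$, and $\xi$ increases from $0$ to $M$ in steps of size at most $\eta$. The complement of $Z_{37}$ is the union of the intervals
$$I_j=\{y\in\Omega:j+\eta<\xi(y)<j+1-\eta\}\qquad(j\in[M]).$$
By the first paragraph, each $I_j$ lies in one $G_0$-orbit.

Given $j\in[M]$ and $a\in[k]$, choose $y$ with $\xi(y)$ within $\eta$ of $j+(a+\frac12)/k$. Then $y\in I_j$. Since $\xi(y^\sigma)\equiv k\xi(y)\pmod M$, we also have $y^\sigma\in I_{(kj+a)\bmod M}$. The maps $j\mapsto kj+a$ lead from $0$ to every residue modulo $M$, and $\sigma\in G_0$. Hence all the $I_j$ lie in one $G_0$-orbit.

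Finally, let $0<y<N-1$. Since $M$ is coprime to $N-1$, we have $\|\xi(y)\|>0$. As long as this distance is less than $1/(2k)$, applying $\sigma$ multiplies it by $k$. So some power of $\sigma$ takes $y$ outside $Z_{37}$. ∎

## 6. Proof of Theorem A

The element $g$ of Proposition 7 moves at most $(2w^{24}+1)N/v<N/7$ cards. If $G$ is 2-transitive, Lemma 3 therefore gives $G\ge A_N$.

The map $R$ commutes with $\sigma$. It commutes with $\rho_\tau$ exactly when $\mathrm{Rev}$ commutes with $\tau$. It does not centralise $A_N$. The following two lemmas thus complete the proof.

**Lemma 10.** *If $G$ is not 2-transitive, then $G$ centralises $R$.*

*Proof.* By Proposition 9, $G_0$ fixes $N-1$. So $\iota:0^h\mapsto(N-1)^h$, for $h\in G$, is a well-defined permutation without fixed points that centralises $G$. It permutes the orbits of every subgroup of $G$. In particular, it permutes the $q$-intervals and, by Lemma 1(3), the residue classes modulo $v$.

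Put $e=\gcd(q,v)$. Since $w\nmid kv$, we have $q\nmid v$, so $e<q$. The images of the $q$-intervals in $\mathbb Z/v\mathbb Z$ are exactly the arcs
$$C_b=b+[q]\qquad(b\in e\mathbb Z/v\mathbb Z).$$
The permutation of $\mathbb Z/v\mathbb Z$ induced by $\iota$ permutes these arcs. Moreover, $|C_b\cap C_{b'}|=q-e$ exactly when $b'=b\pm e$. So $\iota$ acts on the arcs as an automorphism of a cycle, say $C_b\mapsto C_{\varepsilon b+b_0}$ with $\varepsilon=\pm1$.

It follows that $\|x^\iota-\varepsilon x-b_0\|_v\le2q-2$ for all $x$. Taking $x=0$ gives $\|b_0\|_v\le2q-1$, and so $\|x^\iota-\varepsilon x\|_v\le4q$ for all $x$.

Put $z(x)=\psi(x^\iota)-\varepsilon\psi(x)$. By (5),
$$\|z(x)\|\le(4q+2)/v<1/(2k),\qquad z(x^\sigma)\equiv kz(x)\pmod1.$$
Hence $\|z(x^\sigma)\|=k\|z(x)\|$. Taking the maximum over $x$ shows that $z$ is integer-valued. Thus $x^\iota\equiv\varepsilon x\pmod{N-1}$ for all $x$. Since $\iota$ has no fixed point, $\varepsilon=-1$ and $\iota=R$. ∎

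**Lemma 11.** *If $G$ centralises $R$, then $k$ is even and $G\ge W'$.*

*Proof.* The transitive group $P$ centralises $\mathrm{Rev}$, so $\mathrm{Rev}$ has no fixed point and $k$ is even. Put $m=N/2$, and call the sets $\{x,x^R\}$ *pairs*. By Proposition 9, $G$ is 2-transitive on the pairs. The element $g$ moves the pair $\{0,N-1\}$ and moves fewer than $m/7$ pairs. By Lemma 3, the group induced on the pairs contains $A_m$.

Let $K\le C_2^m$ be the kernel of this action. Suppose that $K$ contains an element other than $1$ and $R$. Its commutator with a lift of a suitable 3-cycle flips exactly two pairs. So $K$ contains the group $E$ of all flips of an even number of pairs. The derived subgroup of $G/E\le W/E\cong C_2\times S_m$ is then $1\times A_m$, and hence $G\ge W'$.

Suppose instead that $K\le\langle R\rangle$. Then each point stabiliser $G_x$ acts faithfully on the other $m-1$ pairs. It has index 2 in the stabiliser of the pair of $x$, so it induces $A_{m-1}$ or $S_{m-1}$. Let $L_x\cong A_{m-1}$ be its derived subgroup.

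The stabiliser in $L_x$ of another pair $\{y,y^R\}$ is the perfect group $A_{m-2}$. It therefore fixes $y$ and lies in $L_y$. It follows that $L_x$ has exactly two orbits on $\Omega\setminus\{x,x^R\}$, each containing one card from every remaining pair. The orbit partitions of $L_x$ and $L_y$ agree outside the pairs of $x$ and $y$, because there both are the orbit partition of this $A_{m-2}$.

Any three cards avoid some pair, so these partitions fit together into a partition of $\Omega$ into two sets of size $m$. This partition is $G$-invariant. Then $G_0$ preserves the set containing $0$, contrary to Proposition 9. ∎

## 7. Proof of Theorem B

Put $G=\mathrm{Sh}(A_k,n)$.

**The affine case.** Let $k=4$ and $N=2^m$. Then $m\ge3$ is odd. Identify cards with their binary expansions. The shuffle $\sigma$ rotates the digits by two places, so its powers give all rotations. The group $A_4$ acts affinely on the top two digits. Thus $G\le\mathrm{AGL}(m,2)$, and $G$ contains all translations.

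On any three consecutive digits, $G$ also contains the maps
$$a:(x_1,x_2,x_3)\mapsto(x_2,x_1+x_2,x_3),\qquad b:(x_1,x_2,x_3)\mapsto(x_1,x_3,x_2+x_3).$$
The elements $a$, $ab$ and $ab^{-1}$ have orders 3, 4 and 7. So $\langle a,b\rangle$ has index at most 2 in the simple group $\mathrm{GL}(3,2)$, and equals it. Hence $G$ contains all elementary matrices on adjacent digits. These generate $\mathrm{GL}(m,2)$, so $G=\mathrm{AGL}(m,2)$.

**All other cases.** Every $\rho_\tau$ with $\tau\in A_k$ is even, so it suffices to prove $G\ge A_N$.

We use Wielandt's idea of comparing orbits on tuples. On any $k-2$ piles, each element of $S_k$ agrees with an element of $A_k$. So $G$ and $\mathrm{Sh}(S_k,n)$ have the same orbits on $(k-2)$-tuples of cards. The latter group contains $A_N$ by [XZZZ], and hence $G$ is $(k-2)$-transitive.

Let $k\ge6$. By the classification of 4-transitive groups [DM, Chapter 7], which depends on the classification of finite simple groups, $G$ contains $A_N$ or is $M_{12}$ or $M_{24}$ in its natural action. A nonidentity element of these Mathieu groups fixes at most a third of the points. A 3-cycle of piles fixes at least half of the cards. Thus $G\ge A_N$.

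Finally, let $k=4$, with $n$ not a power of 2. As in the cascading construction of [AMP], compare $G$ with the two-pile group $H=\mathrm{Sh}(S_2,2n)=\langle\pi,\rho\rangle$. Here $\pi$ is the standard two-pile shuffle and $\rho$ exchanges the two halves. Directly from the definitions,
$$\sigma=\pi^2,\qquad \rho=\rho_{(0\,2)(1\,3)},\qquad \pi\rho\pi^{-1}=\rho_{(0\,1)(2\,3)}.$$
So $G$ contains every conjugate of $\rho$ by a power of $\pi$. These conjugates generate a normal subgroup of $H$ with cyclic quotient, so $G\ge H'$.

Since $2n$ is not a power of 2, the theorem of [DGK] shows that $H$ is 2-transitive on the pairs $\{x,x^R\}$ and contains all flips of an even number of pairs. Take the flip of two pairs, and an element of $H$ that fixes one of these pairs and moves the other. Their commutator moves exactly four cards and lies in $G$. As $G$ is 2-transitive and $N\ge12$, Lemma 3 gives $G\ge A_N$. ∎
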